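# A short proof of the upper bound theorem for a class of flag weak pseudomanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamaszek proved that a large $(2s-1)$-dimensional flag weak pseudomanifold with $n$ vertices and $O(n^s)$ faces of dimension $s$ has at most $\frac{s-1}{2s}n^2+n$ edges. We give a short, self-contained proof, consisting of two counting lemmas and one exchange argument. It also gives an explicit threshold for $n$ and the cases of equality. Separately, we show that the hypothesis on $s$-faces can be dropped for $s=2$, but not for any $s\ge5$.

## 1. Introduction

A simplicial complex is *flag* if its faces are the cliques of its graph. It is a *weak pseudomanifold* if it is pure and every face of codimension one lies in exactly two facets. Write $f_i$ for the number of $i$-dimensional faces.

**Theorem A** (Adamaszek [1, Theorem 1.2]). *For every $s\ge1$ and $C>0$ there is an $n_0$ such that every $(2s-1)$-dimensional flag weak pseudomanifold with $n\ge n_0$ vertices and $f_s\le Cn^s$ satisfies*
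$$f_1\le \frac{s-1}{2s}n^2+n .$$

**Previous work.** The proof in [1] starts from a clique-counting theorem of Bollobás [5] and a deep structure theorem of Lovász and Simonovits [8]. It continues with an induction over approximate joins, using a hierarchy of constants, and then five structural claims, the last of which is a case analysis of exceptional vertices. I know of no other proof of the full statement.

Other arguments cover narrower classes:

- For manifolds, the appendix of [1] deduces the bound from the van Kampen–Flores theorem and an exact extremal theorem of Erdős and Simonovits.
- Adamaszek and Hladký [2] bound all face numbers of large odd-dimensional flag homology manifolds and identify the maximizer. They use the removal lemma, the stability theorem and the van Kampen–Flores theorem.
- The bound holds for all $n$ for flag homology $3$-spheres (Gal [7]), and for flag Eulerian $3$-complexes and flag homology $5$-manifolds (Zheng [10, 11]).

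**What is new.** The main contribution is a proof of Theorem A that relies on no outside theorem. It needs no induction on pseudomanifolds and no hierarchy of constants, and a single claim treats ordinary and exceptional vertices together.

The proof gives slightly more than Theorem A. Let $t_s(n)\le\frac{s-1}{2s}n^2$ be the number of edges of the complete $s$-partite graph on $n$ vertices whose part sizes differ by at most one. Put $c_s=2^{(s-1)(s-2)}(s+1)!$.

**Theorem 1.** *Let $s\ge1$, $C\ge1$ and $n\ge(400s^2c_sC)^{2s}$. Let $K$ be a pure $(2s-1)$-dimensional flag complex on $n$ vertices in which every face of codimension one lies in at most two facets. If $f_s(K)\le Cn^s$, then*
$$f_1(K)\le t_s(n)+n .$$
*Equality holds exactly when $K$ is the join of $s$ graphs whose orders differ by at most one, each a disjoint union of cycles of length at least four.*

Theorem A follows on replacing $C$ by $\max(C,1)$.

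As in [1], the overall plan is Simonovits's stability method [9]. The two lemmas in Section 2 are versions of known facts, and we prove both. The new step is the exchange argument in Section 3. Section 4 is not needed for the proof; it examines the hypothesis on $f_s$.

**Notation.** In a graph $G$, let $e(G)$ be the number of edges, $k_r(G)$ the number of $r$-vertex cliques, and $d(v)$ the degree of $v$. Let $N(\tau)$ be the set of common neighbours of a clique $\tau$. Given a partition of the vertices, an edge is *internal* if both ends lie in the same part. Parts may be empty.

The graph $G$ of the complex in Theorem 1 satisfies $k_{s+1}(G)\le Cn^s$ and the following two conditions.

- **(P1)** Every clique is contained in a clique with exactly $2s$ vertices.
- **(P2)** Every clique with $2s-1$ vertices has at most two common neighbours.

## 2. Two counting lemmas

Up to the constant, the first lemma is due to Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh [4, Theorem 1.2], who adapted an argument of Füredi [6]. We shorten their proof by accepting a worse constant.

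**Lemma 2.** *For a graph $G$ on $n\geq 1$ vertices, let $\mu_s(G)$ be $e(G)$ plus the least number of internal edges in a partition into $s$ parts. Then*
$$\mu_s(G)\le\frac{s-1}{2s}n^2+c_s\frac{k_{s+1}(G)}{n^{s-1}} .$$

*Proof.* We use induction on $s$. For $s=1$ both sides equal $2e(G)$.

Let $s\ge2$, and let $G_v$ be the graph induced on $N(v)$. Partition $G_v$ optimally into $s-1$ parts, and take all remaining vertices as the last part. The degree sum over the last part counts its internal edges twice and the edges leaving it once. Hence
$$\mu_s(G)\le\mu_{s-1}(G_v)+\sum_{u\notin N(v)}d(u).$$
Each $u$ lies outside $N(v)$ for exactly $n-d(u)$ vertices $v$. Averaging over $v$ therefore gives
$$\mu_s(G)\le\frac1n\sum_v\Big[\mu_{s-1}(G_v)+d(v)\big(n-d(v)\big)\Big].$$

Consider one summand, and write $d=d(v)$. If $d\le n/4$, the summand is at most $d^2+d(n-d)\le n^2/4\le\frac{s-1}{2s}n^2$. If $d>n/4$, then by induction it is at most
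$$dn-\frac{s}{2(s-1)}d^2+c_{s-1}\frac{k_s(G_v)}{d^{s-2}}\ \le\ \frac{s-1}{2s}n^2+4^{s-2}c_{s-1}\frac{k_s(G_v)}{n^{s-2}},$$
where we maximized the quadratic in $d$. So the last bound holds in both cases. The lemma follows because $\sum_vk_s(G_v)=(s+1)k_{s+1}(G)$ and $c_s=4^{s-2}(s+1)c_{s-1}$. ∎

The second lemma is the double count of [1, Lemma 3.1].

**Lemma 3.** *Let $G$ satisfy (P1) and (P2). Let $\tau$ be a clique with $2s-1-r$ vertices, where $r\ge0$, and let $Y$ be a set of vertices. If $|N(\tau)\setminus Y|>2\binom{|Y|}{r}$, then $N(\tau)\setminus Y$ contains an edge.*

*Proof.* Suppose it contains no edge. By (P1), for each $w\in N(\tau)\setminus Y$ there is an $r$-set $\xi$ such that $\tau\cup\xi\cup\{w\}$ is a $2s$-clique. Necessarily $\xi\subseteq Y$. By (P2), each $\xi$ serves at most two vertices $w$, a contradiction. ∎

## 3. Proof of Theorem 1

Let $G$ be the graph of $K$. Put $\varepsilon=1/(100s^2)$ and $D=4c_sC/\varepsilon$. The hypothesis on $n$ says that $n\ge D^{2s}$, so
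$$\varepsilon n\ge4D^{2s-1}\ge 4D. \tag{1}$$
Since $t_s(n)+n>\frac{s-1}{2s}n^2$, we may assume that $e(G)\ge\frac{s-1}{2s}n^2$.

### The partition

Choose a partition $V_1,\dots,V_s$ of the vertices that minimizes the number $I$ of internal edges. Lemma 2 gives $I\le c_sCn=\varepsilon Dn/4$.

Let $n_i=|V_i|$, and let $M$ be the number of non-adjacent pairs of vertices in different parts. Then
$$e(G)=\sum_{i<j}n_in_j+I-M=\frac{s-1}{2s}n^2-\frac12\sum_i\Big(n_i-\frac ns\Big)^2+I-M. \tag{2}$$
Hence $M\le I$ and $(n_i-n/s)^2\le2I\le(\varepsilon n)^2$. In particular, $n_i\ge 3n/(4s)$ for every $i$.

For a vertex $v$, let $a(v)$ be the number of its neighbours in its own part, and $b(v)$ the number of its non-neighbours in the other parts. Thus $\sum_v a(v)=2I$ and $\sum_v b(v)=2M$. Define the set of exceptional vertices
$$X=\{v:\ a(v)+b(v)>\varepsilon n\}.$$
Then $|X|\le 4I/(\varepsilon n)\le D$.

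### The exchange argument

**Claim.** *If $v\in V_i$ has at least $n/(4s)$ neighbours in each of the other parts, then $v$ has at most two neighbours in $V_i\setminus X$.*

The vertex $v$ itself is allowed to lie in $X$.

*Proof.* Say $i=1$, and suppose that $v$ has three neighbours $u_1,u_2,u_3\in V_1\setminus X$. Put
$$Y=X\cup\big(N(u_1)\setminus N(u_2)\big)\cup\big(N(u_1)\setminus N(u_3)\big).$$
Counting separately inside and outside $V_1$, we get
$$|Y|\le|X|+a(u_1)+b(u_2)+b(u_3)\le4\varepsilon n.$$

Among all cliques $\sigma\subseteq N(\{v,u_1\})\setminus X$, choose one with $|\sigma|$ maximum and, subject to this, with $|\sigma\cap Y|$ minimum. By (P1), $|\sigma|\le2s-2$. For $2\le j\le s$, consider the clique
$$\tau_j=\{v,u_1\}\cup(\sigma\setminus V_j).$$
If we exchange $\sigma\cap V_j$ for the two ends of any edge in $N(\tau_j)\setminus X$, we again obtain a clique in $N(\{v,u_1\})\setminus X$.

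Each vertex of $\tau_j$ other than $v$ lies outside $X\cup V_j$, so it has at most $\varepsilon n$ non-neighbours in $V_j$. Therefore
$$|N(\tau_j)\setminus X|\ \ge\ |N(\tau_j)\setminus Y|\ \ge\ \frac n{4s}-2s\varepsilon n-4\varepsilon n\ \ge\ 19\varepsilon n .$$
In particular $|\tau_j|\le 2s-1$. We now apply Lemma 3 twice.

First, by (1), $19\varepsilon n>2D^{2s-1}\ge2\binom{|X|}{r}$ for all $0\le r\le 2s-1$. So $N(\tau_j)\setminus X$ contains an edge, and the maximality of $|\sigma|$ gives $|\sigma\cap V_j|\ge2$. This holds for every $j\geq 2$, and $|\sigma|\le2s-2$. Thus $\sigma$ consists of exactly two vertices from each of $V_2,\dots,V_s$.

Second, we now know that $|\tau_j|=2s-2$, so Lemma 3 applies with $r=1$. As $19\varepsilon n>2|Y|$, the set $N(\tau_j)\setminus Y$ contains an edge. The minimality of $|\sigma\cap Y|$ then forces $\sigma\cap V_j$ to be disjoint from $Y$.

Hence $\sigma\subseteq N(u_1)\setminus Y\subseteq N(u_2)\cap N(u_3)$. So the $(2s-1)$-clique $\sigma\cup\{v\}$ has three common neighbours $u_1,u_2,u_3$, contradicting (P2). ∎

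### Counting the edges

A vertex outside $X$ has at least $3n/(4s)-\varepsilon n\ge n/(4s)$ neighbours in each other part, so the Claim applies to it. Hence at most $n-|X|$ internal edges avoid $X$.

Every $v\in X$ satisfies $2a(v)\le b(v)$:

- If the Claim applies to $v$, then $a(v)\le D+2$. So $3a(v)\le4D\le\varepsilon n<a(v)+b(v)$.
- Otherwise $v$ has fewer than $n/(4s)$ neighbours in some other part $V_j$. Moving $v$ to $V_j$ cannot decrease $I$, so $a(v)<n/(4s)$. On the other hand, $b(v)>n_j-n/(4s)\ge n/(2s)$.

It follows that
$$I\le n-|X|+\sum_{v\in X}a(v)\le n-|X|+M.$$
By (2),
$$e(G)\le\sum_{i<j}n_in_j+n-|X|\le t_s(n)+n .$$

If equality holds, then the part sizes differ by at most one, $X=\emptyset$, and $I=n+M$. The Claim gives $a(v)\le2$ for every $v$, so $M=0$ and every part induces a $2$-regular graph. A triangle in one part would extend to a $(2s+1)$-clique, so there is none. Thus $K$ is a join as described. Conversely, every such join has $t_s(n)+n$ edges. ∎

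## 4. Is the hypothesis on $f_s$ needed?

Adamaszek [1, Section 4] asked whether the edge bound holds for all odd-dimensional flag weak pseudomanifolds; see also [2, Problem 17(i)]. The answer is yes for $s=2$ and no for $s\ge5$. We do not settle $s=3,4$.

The first statement removes the Eulerian assumption from a theorem of Zheng [10].

**Proposition 4.** *Every $3$-dimensional flag weak pseudomanifold with $n$ vertices has at most $n^2/4+n$ edges.*

*Proof.* Let $e$ be the number of edges. For an edge $\alpha$, put $\ell(\alpha)=|N(\alpha)|>0$. Write $\alpha\sim\beta$ if $\beta$ is an edge in $N(\alpha)$; this relation is symmetric. Since $N(\alpha)$ induces a $2$-regular graph, there are exactly $\ell(\alpha)$ such edges $\beta$.

Let $\alpha=xy$ and $\alpha\sim\beta$. Each of $x,y$ has just two neighbours in $N(\beta)$, so $|N(x)\cup N(y)|\le n-\ell(\beta)+4$. Equivalently,
$$d(x)+d(y)\le n+4+\ell(\alpha)-\ell(\beta).$$
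Average over $\beta$ and sum over $\alpha$. Together with the Cauchy–Schwarz inequality, this gives
$$\frac{4e^2}{n}\le\sum_vd(v)^2\le(n+4)e+\sum_{(\alpha,\beta):\,\alpha\sim\beta}\Big(1-\frac{\ell(\beta)}{\ell(\alpha)}\Big).$$
The last sum is at most $0$: pair $(\alpha,\beta)$ with $(\beta,\alpha)$ and use $t+1/t\ge2$. Hence $e\le n(n+4)/4$. ∎

For the negative answer we use a theorem of Alon, Moitra and Sudakov [3]: *for infinitely many $m$ there is a graph $R$ with $m$ vertices and $(1-o(1))\binom m2$ edges whose edge set is partitioned into at most $m^{1+o(1)}$ nonempty induced matchings.* After deleting $o(m)$ vertices, we may assume that $R$ has no isolated vertex.

**Proposition 5.** *For each $s\ge5$ there are $(2s-1)$-dimensional flag weak pseudomanifolds with $n\to\infty$ vertices and $\big(\frac{s}{2(s+1)}+o(1)\big)n^2$ edges. For large $n$, this exceeds $\frac{s-1}{2s}n^2+n$.*

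*Proof.* Call a graph *$d$-unique* if every clique lies in a $d$-clique and every $(d-1)$-clique lies in exactly one.

We start with the standard Ruzsa–Szemerédi construction (see [3, Section 3.1]). Let $A$ and $B$ be copies of $V(R)$, and let $Z$ be the set of matchings. Join $a\in A$ to $b\in B$ if they are adjacent in $R$. Join each matching to both copies of every vertex it covers. The matchings are induced and partition the edges, so the resulting tripartite graph is $3$-unique.

The join $J$ of three copies of this graph is $9$-unique. Let $P_1,\dots,P_6$ be its classes of type $A$ or $B$, and put $q=\lceil m^{1/6}\rceil$. Form a $10$-partite graph $H$ from $J$ in two steps.

1. Replace each vertex of each $P_i$ by $q$ non-adjacent copies, labelled $1,\dots,q$. The copies inherit the adjacencies of $J$.
2. Add the independent set $Q=\{1,\dots,q\}^6$. Join $y\in Q$ to all vertices of type $Z$ and, for each $i$, to the copies of vertices of $P_i$ that have label $y_i$.

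A $10$-clique of $H$ corresponds to a pair consisting of a $9$-clique of $J$ and a vector $y\in Q$. Every clique of $H$ extends to one: extend its image in $J$, and, if it has no vertex in $Q$, choose $y$ consistent with its labels.

Any nine vertices of a $10$-clique determine the pair. If the missing vertex is $y$, the six labels determine it. Otherwise $y$ is known, and the $8$-clique in $J$ extends uniquely. So $H$ is $10$-unique.

Now replace every vertex of $H$ by two non-adjacent copies. Every clique still lies in a $10$-clique, and every $9$-clique lies in exactly two. The clique complex is therefore a $9$-dimensional flag weak pseudomanifold. Its join with $s-5$ cycles of length $2mq$ is a flag weak pseudomanifold of dimension $2s-1$.

This complex has $s+1$ classes of $2mq$ vertices, each class being independent or a cycle. The other vertices number at most $m^{1+o(1)}+2q^6=o(mq)$. All but an $o(1)$ fraction of the pairs between distinct large classes are edges. This gives the stated count. ∎

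## References

1. M. Adamaszek, *An upper bound theorem for a class of flag weak pseudomanifolds*, arXiv:1303.5603 (2013).
2. M. Adamaszek and J. Hladký, *Upper bound theorem for odd-dimensional flag triangulations of manifolds*, Mathematika 62 (2016), 909–928.
3. N. Alon, A. Moitra and B. Sudakov, *Nearly complete graphs decomposable into large induced matchings and their applications*, J. Eur. Math. Soc. 15 (2013); arXiv:1111.0253.
4. J. Balogh, N. Bushaw, M. Collares, H. Liu, R. Morris and M. Sharifzadeh, *The typical structure of graphs with no large cliques*, Combinatorica 37 (2017); arXiv:1406.6961.
5. B. Bollobás, *On complete subgraphs of different orders*, Math. Proc. Cambridge Philos. Soc. 79 (1976), 19–24.
6. Z. Füredi, *A proof of the stability of extremal graphs, Simonovits' stability from Szemerédi's regularity*, J. Combin. Theory Ser. B 115 (2015); arXiv:1501.03129.
7. Ś. R. Gal, *Real root conjecture fails for five- and higher-dimensional spheres*, Discrete Comput. Geom. 34 (2005), 269–284.
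8. L. Lovász and M. Simonovits, *On the number of complete subgraphs of a graph II*, in Studies in Pure Mathematics, Birkhäuser, 1983, 459–495.
9. M. Simonovits, *A method for solving extremal problems in graph theory, stability problems*, in Theory of Graphs (Tihany, 1966), Academic Press, 1968, 279–319.
10. H. Zheng, *The flag upper bound theorem for 3- and 5-manifolds*, arXiv:1512.06958.
11. H. Zheng, *The upper bound theorem for flag homology 5-manifolds*, arXiv:1805.09179.
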